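\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The BPBp for compact operators on $L_1$-preduals]{The Bishop-Phelps-Bollob\'as property for compact operators on $L_1$-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dantas, Garc\'ia, Maestre and Mart\'in proved that the Bishop-Phelps-Bollob\'as property (BPBp) for compact operators passes from $(c_0,Y)$ to $(X,Y)$ when $X=C_0(L)$ or $X^*=\ell_1$. We show that, for every infinite-dimensional $L_1$-predual $X$, the pair $(X,Y)$ has this property if and only if $(c_0,Y)$ does. For an infinite-dimensional $Y=L_1(\nu)$, this happens exactly when the scalars are complex. In particular, the real pair $(c_0,\ell_1)$ fails the BPBp, which solves a problem of Acosta. The transfer from $c_0$ to $X$ extends to weakly compact operators if and only if $X^*=\ell_1(\Gamma)$. Finally, the BPBp does not imply the BPBp for compact operators, although it does if $X^*$ or $Y$ has the metric approximation property.
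\end{abstract}

\maketitle

\section{Introduction}

In 1963, J.~Lindenstrauss \cite{L} showed that the Bishop-Phelps theorem does not extend to operators, and that it does when the domain is reflexive. For compact operators, J.~Johnson and J.~Wolfe \cite{JW} obtained the density of the norm-attaining ones when the domain is a $C(K)$ space, while M.~Mart\'in \cite{M} found that density may fail in general. Whether it holds when the domain is an arbitrary \emph{$L_1$-predual}, that is, a space whose dual is isometric to some $L_1(\mu)$, was asked in \cite[Question~3.9]{M1}.

Our Banach spaces are non-zero and, unless the field $\K$ is specified, may be real or complex. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. The spaces of bounded and of compact operators from $X$ into $Y$ are $\cL(X,Y)$ and $\cK(X,Y)$, and $f\otimes y$ is the operator $x\longmapsto f(x)y$. The letter $\cI$ stands for one of three classes of operators: bounded, weakly compact, or compact.

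The following property was introduced for bounded operators by M.~D.~Acosta, R.~M.~Aron, D.~Garc\'ia and M.~Maestre \cite{AAGM}. Its compact version was studied by S.~Dantas, D.~Garc\'ia, M.~Maestre and M.~Mart\'in \cite{DGMM}.

\begin{mydef}\label{def}
The pair $(X,Y)$ has the \emph{BPBp for $\cI$ with the function} $\eta:(0,1)\longrightarrow(0,1)$ if, whenever $T\in\cI(X,Y)$ and $x_0\in B_X$ satisfy $\|T\|\leq1$ and $\|Tx_0\|>1-\eta(\eps)$, there are $S\in\cI(X,Y)$ and $x_1\in S_X$ with
$$
\|S\|=\|Sx_1\|=1,\qquad \|x_1-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$
When no class is mentioned, we mean all bounded operators.
\end{mydef}

Requiring $\|T\|=\|x_0\|=1$ only changes the function $\eta$ \cite[Remark~1.6]{DGMM}. We refer to \cite{DGMR} for a survey, and list the facts that we will use.

\begin{examples}\label{known}
The following pairs have the BPBp:
\begin{itemize}
\item[(a)] $(X,\K)$ for every $X$, with a function independent of $X$ \cite{Bol};
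\item[(b)] $(X,Y)$ for $X$ uniformly convex and $Y$ arbitrary \cite{KL};
\item[(c)] $(c_0,Y)$ for $Y$ uniformly convex \cite{Kim,A};
\item[(d)] in the complex case, $(C_0(L),Y)$ for $L$ locally compact and $Y$ complex uniformly convex, in particular for $Y=L_1(\nu)$ \cite{A}.
\end{itemize}
\end{examples}

Our starting point is \cite[Theorems~3.1 and~3.6]{DGMM}: if $(c_0,Y)$ has the BPBp for compact operators, then so does $(X,Y)$ when $X=C_0(L)$ or $X^*$ is isometric to $\ell_1$. The proofs rest on finite-rank contractive projections of $X$ whose adjoints approximate the identity, and the case of a general $L_1$-predual is left open there. That paper also asks whether the BPBp implies the BPBp for compact operators.

A related problem, posed at the end of \cite{A}, is whether the real pair $(c_0,\ell_1)$ has the BPBp. The known partial results point in the positive direction. The real pair $(\ell_\infty^n,\ell_1)$ has the BPBp for each fixed $n$ \cite{ADS,AD}, and $(c_0,\ell_1)$ has it for positive operators \cite{AS}. For $C(K)$ ranges, the real theorem of \cite{eight} has recently been extended to complex scalars \cite{DdR}, so there the field makes no difference.

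In this paper we answer these questions and determine how far the transfer from $c_0$ goes. Section~\ref{sec:tools} contains the general tools, and in section~\ref{sec:app} we prove the following.
\begin{itemize}
\item Let $X$ be any infinite-dimensional $L_1$-predual. Then $(X,Y)$ has the BPBp for compact operators if and only if $(c_0,Y)$ does (Theorem~\ref{thm:main}). Moreover, every compact operator on $X$ is a limit of norm-attaining operators of finite rank (Corollary~\ref{cor:Ak}).
\item For such $X$ and an infinite-dimensional $L_1(\nu)$, the pair $(X,L_1(\nu))$ has the BPBp for compact operators if and only if the scalars are complex. In the real case it fails the BPBp as well (Theorem~\ref{thm:L1}).
\item Compactness is essential. There is a space $Y$ such that, for an $L_1$-predual $X$, the pair $(X,Y)$ has the BPBp, or the BPBp for weakly compact operators, exactly when $X^*$ is isometric to some $\ell_1(\Gamma)$ (Theorem~\ref{thm:weak}).
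\item There is a pair with the BPBp which fails the BPBp for compact operators (Theorem~\ref{thm:counter}). No such pair exists if $X^*$ or $Y$ has the metric approximation property (Proposition~\ref{prop:MAP}).
\end{itemize}
We do not address the results of \cite{DGMM} on Bochner spaces.

\section{The tools}\label{sec:tools}

We begin with domain spaces. If $X$ is an $L_1$-predual, we write $X^*=L_1(\mu)$ with $\mu$ a direct sum of finite measures, so that $X\subset X^{**}=L_\infty(\mu)$. A \emph{disjoint family} is a tuple $\cA=(A_1,\ldots,A_n)$ of pairwise disjoint sets of finite positive measure. It defines a contraction
$$
Q_\cA:X\longrightarrow\ell_\infty^n,\qquad Q_\cA x=\bigl(f_j(x)\bigr)_{j=1}^n,\qquad\text{where } f_j=\frac{\chi_{A_j}}{\mu(A_j)}\in S_{X^*}.
$$
The same formula defines $Q_\cA^{**}$ on $L_\infty(\mu)$. These maps will replace the projections used in \cite{JW,DGMM}.

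\begin{lemma}\label{lem:families}
Let $X$ be an $L_1$-predual and let $\delta>0$.
\begin{enumerate}
\item[(a)] Given $T\in\cK(X,Y)$ and $x_0\in B_X$, there are a disjoint family $\cA$ and $T_0\in\cL(\ell_\infty^n,Y)$ such that $\|T_0\|\leq\|T\|$, $\|T-T_0Q_\cA\|<\delta$, and $|x_0-f_j(x_0)|\leq\delta$ a.e.\ on $A_j$ for every $j$.
\item[(b)] Given a disjoint family $\cA$ and $v\in B_{\ell_\infty^n}$, there are $x\in B_X$ and sets $B_j\subset A_j$ of positive measure such that $|x-v_j|<\delta$ on $B_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Take finitely many simple functions of $L_1(\mu)$ forming a $\delta/3$-net for the compact set $T^*(B_{Y^*})$. Choose $\cA$ so that all of them are linear combinations of the $\chi_{A_j}$, and so that the values of $x_0$ on each $A_j$ lie in a set of diameter at most $\delta$. Put $T_0v=T^{**}(\sum_jv_j\chi_{A_j})$, which belongs to $Y$ because $T$ is compact. Then $(T_0Q_\cA)^*=PT^*$, where $Pg=\sum_j(\int_{A_j}g\,d\mu)f_j$. As $P$ is a contraction fixing the net, $\|T^*-PT^*\|\leq2\delta/3$.

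(b). Let $A=\bigcup_jA_j$ and $z=\sum_jv_j\chi_{A_j}$. Restriction from $L_\infty(\mu)$ to $L_1(\mu|_A)$ is weak$^*$-to-weak continuous. By the theorems of Goldstine and Mazur, there is $x\in B_X$ with $\int_A|x-z|\,d\mu<\delta\min_j\mu(A_j)$. Take $B_j=A_j\cap\{|x-v_j|<\delta\}$.
\end{proof}

The map $Q_\cA$ need not send $B_X$ onto the closed unit ball. The next lemma shows that any given point can be reached after a small perturbation, with control on the preimage.

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $X$ be an $L_1$-predual, $\cA$ a disjoint family, $x_0\in B_X$, $u\in S_{\ell_\infty^n}$ and $r>0$. Suppose that $|x_0-u_j|\leq r$ a.e.\ on $A_j$ for every $j$. Then, for every $\delta>0$, there are $Q\in\cL(X,\ell_\infty^n)$ and $x_1\in S_X$ with
$$
\|Q\|\leq1,\qquad Qx_1=u,\qquad\|Q-Q_\cA\|<\delta,\qquad\|x_1-x_0\|<r+\delta .
$$
\end{lemma}

\begin{proof}
Let $z\in B_{X^{**}}$ be equal to $u_j$ on $A_j$ and to $x_0$ elsewhere, so $\|z-x_0\|\leq r$. Given $\gamma>0$, the principle of local reflexivity provides an operator $\Phi:\operatorname{span}\{z,x_0\}\longrightarrow X$ with $\|\Phi\|\leq1+\gamma$, $\Phi x_0=x_0$ and $f_j(\Phi z)=u_j$ for all $j$. Then $x=\Phi z/(1+\gamma)$ satisfies
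$$
\|x\|\leq1,\qquad\|x-x_0\|\leq r+\gamma,\qquad Q_\cA x=u/(1+\gamma).
$$
Below, all limits are taken as $\gamma\to0$.

Let $M=\{j:|u_j|=1\}$ and $f=|M|^{-1}\sum_{j\in M}\overline{u_j}f_j\in S_{X^*}$. Since $f(x)\to1$, the Bishop-Phelps-Bollob\'as theorem gives $g\in S_{X^*}$ and $x_1\in S_X$ with $g(x_1)=1$, $\|g-f\|\to0$ and $\|x_1-x\|\to0$. In particular, $gx_1=|g|$ a.e.

For $j\in M$ we have $g\chi_{A_j}\to|M|^{-1}\overline{u_j}f_j\neq0$. Hence, for small $\gamma$, the functional
$$
g_j=u_j\,\frac{g\chi_{A_j}}{\|g\chi_{A_j}\|}
$$
is defined, has norm one, satisfies $g_j(x_1)=u_j$, and tends to $f_j$.

For $j\notin M$, let $s_j=|u_j-f_j(x_1)|/(1-|u_j|)$, which tends to $0$, and put
$$
g_j=(1-s_j)f_j+c_jg,\qquad c_j=u_j-(1-s_j)f_j(x_1).
$$
When $s_j\leq1$ we have $|c_j|\leq s_j|u_j|+|u_j-f_j(x_1)|=s_j$. So again $\|g_j\|\leq1$, $g_j(x_1)=u_j$ and $g_j\to f_j$. The operator $Q=(g_1,\ldots,g_n)$ works for $\gamma$ small enough.
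\end{proof}

We turn to the relation between the bounded and the compact versions of the property.

\begin{prop}\label{prop:MAP}
Suppose that $X^*$ or $Y$ has the metric approximation property. If $(X,Y)$ has the BPBp, then it has the BPBp for compact operators.
\end{prop}

\begin{proof}
Let $\eta$ be a function for the BPBp. Let $T$ be a compact contraction and $x\in B_X$ with $\|Tx\|>1-\eta(\eps)$. We claim that for every $\delta>0$ there are a compact contraction $T'$ and $x'\in S_X$ with
$$
\|T'x'\|>1-\delta,\qquad\|T'-T\|<2\eps,\qquad\|x'-x\|<\eps .
$$
Indeed, take $S$ and $x'$ given by the BPBp. If $Y$ has the metric approximation property, let $T'=JS$, where $J$ is a finite-rank contraction on $Y$ with $\|JT-T\|<\eps$ and $\|JSx'-Sx'\|<\delta$. If $X^*$ has it, there is a net of finite-rank contractions $J_\alpha$ on $X$ such that both $J_\alpha$ and $J_\alpha^*$ converge strongly to the identity (a standard consequence of local reflexivity, see \cite[\S3]{Cas}). Then $\|TJ_\alpha-T\|\to0$ by compactness, and $T'=SJ_\alpha$ works for large $\alpha$.

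Now let $\eps_k=2^{-k-2}\eps$, and start from a compact contraction $T_1$ and $x_1\in B_X$ with $\|T_1x_1\|>1-\eta(\eps_1)$. At step $k$, apply the claim with $\eps_k$ and $\delta=\min\{\eta(\eps_{k+1}),1/k\}$. The resulting sequences $(T_k)$ and $(x_k)$ converge to a compact contraction $S$ and a point $x\in S_X$ with $\|Sx\|=1$, $\|S-T_1\|<\eps$ and $\|x-x_1\|<\eps$.
\end{proof}

Our last tool builds range spaces for which the BPBp becomes a problem about lifting operators. It uses two ideas from \cite{L}: the perturbation of a single coordinate, as for property $\beta$, and the fact that a norm-attaining operator into a strictly convex space vanishes on the directions in which the sphere is flat. Let us say that a subspace $N\subset X^{**}$ is \emph{flat at} $x_0\in S_X$ if
$$
\|x+z\|\leq1\quad\text{whenever } x\in B_X,\ \|x-x_0\|<\tfrac14,\ z\in N,\ \|z\|\leq\tfrac14 .
$$

\begin{prop}\label{prop:range}
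Let $V$ be uniformly convex, let $E$ be a Banach space, and let $\pi\in\cL(E,V)$ be such that $\pi(B_E)$ contains a vector of norm $2$. There is a Banach space $Y$ such that the following hold for every Banach space $X$.
\begin{enumerate}
\item[(a)] Suppose that $(X,V)$ has the BPBp and that every $A\in\cL(X,V)$ can be written as $\pi\widetilde A$ with $\widetilde A\in\cL(X,E)$ and $\|\widetilde A\|\leq\frac12\|A\|$. Then $(X,Y)$ has the BPBp.
\item[(b)] Suppose that $(X,Y)$ has the BPBp for $\cI$ and that $N\subset X^{**}$ is flat at some $x_0\in S_X$. Then, for every $R\in\cI(X,V)$ and $\eps>0$, there is $J\in\cI(X,E)$ with $\|(R-\pi J)^{**}|_N\|<\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=c_0(E\oplus_\infty V)$ and define $q_k\in\cL(Z,V)$ by
$$
q_k\bigl((a_l,v_l)_{l\in\N}\bigr)=\pi a_k+v_k/k\qquad(k\in\N).
$$
Let $I=B_{Z^*}\times\N$, and embed $Z$ isometrically in $\ell_\infty(I)$ by $z(z^*,n)=z^*(z)$. Every coordinate is repeated infinitely often, so $\|z+u\|_\infty\geq\|z\|_\infty$ for $z\in Z$ and $u\in c_0(I)$. Thus $Y=Z+c_0(I)$ is closed in $\ell_\infty(I)$, and $p(z+u)=z$ defines a projection which is contractive for $\|\cdot\|_\infty$. We give $Y$ the equivalent norm
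$$
\|y\|=\max\Bigl\{\|y\|_\infty,\ \sup_k\|q_kpy\|\Bigr\}.
$$

(a). Let $\eta_0$ and $\eta_1$ be functions for the BPBp of $(X,\K)$ and $(X,V)$, and put $\eta=\min\{\eta_0(\eps),\eta_1(\eps/4)\}$. Let $T\in\cL(X,Y)$ and $x_0\in B_X$ satisfy $\|T\|\leq1$ and $\|Tx_0\|>1-\eta$.

Suppose first that $|[Tx_0](i)|>1-\eta$ for some $i\in I$, and let $f(x)=[Tx](i)$. There are $g\in S_{X^*}$ and $x_1\in S_X$ with $|g(x_1)|=1$, $\|g-f\|<\eps$ and $\|x_1-x_0\|<\eps$. The operator $S=T+(g-f)\otimes e_i$ differs from $T$ only in the coordinate $i$, and $pS=pT$. Hence $\|S\|=\|Sx_1\|=1$ and $\|S-T\|<\eps$.

Otherwise, there is $k$ such that $A=q_kpT$ satisfies $\|Ax_0\|>1-\eta$. Take $B\in\cL(X,V)$ and $x_1\in S_X$ with $\|B\|=\|Bx_1\|=1$, $\|B-A\|<\eps/4$ and $\|x_1-x_0\|<\eps/4$. Since $\|B-(1-\eps/2)A\|<3\eps/4$, there is $L\in\cL(X,E)$ with $\pi L=B-(1-\eps/2)A$ and $\|L\|\leq3\eps/8$. Regard $L$ as taking values in the $k$-th copy of $E$ in $Z$, and put $S=(1-\eps/2)T+L$. Then
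$$
q_kpS=B,\qquad q_lpS=(1-\eps/2)\,q_lpT\quad(l\neq k),
$$
and for $x\in B_X$ we have $\|Sx\|_\infty\leq1$ and $\|Sx-Tx\|_\infty\leq7\eps/8$. Therefore $\|S\|=\|Sx_1\|=1$ and $\|S-T\|<\eps$.

(b). We may assume that $\|R\|\leq1/2$ and $\eps<1/4$. Pick $f\in S_{X^*}$ with $f(x_0)=1$ and $a\in E$ with $\|a\|\leq1/2$ and $\|\pi a\|=1$. Let $T_k\in\cI(X,Y)$ send $x$ to $(f(x)a,Rx)$, placed in the $k$-th summand of $Z$. Then $\|T_kx\|_\infty\leq1/2$ on $B_X$, $q_lpT_k=0$ for $l\neq k$, and $q_kpT_k=f\otimes\pi a+R/k$. So $\|T_k\|\to1$ and $\|T_kx_0\|\to1$. For large $k$, the hypothesis applied to $T_k/\|T_k\|$ gives $S\in\cI(X,Y)$ and $x_1\in S_X$ with
$$
\|S\|=\|Sx_1\|=1,\qquad\|S-T_k\|<\eps,\qquad\|x_1-x_0\|<1/4 .
$$
We have $\|Sx_1\|_\infty\leq3/4$ and $\|q_lpSx_1\|\leq1/4$ for $l\neq k$. So $B=q_kpS$ satisfies $\|B\|=\|Bx_1\|=1$. For $z\in N$ with $\|z\|\leq1/4$, flatness gives $\|Bx_1\pm B^{**}z\|\leq1$. As $V^{**}=V$ is strictly convex, $B^{**}$ vanishes on $N$.

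Let $(J_0,R_0)$ be the $k$-th component of $pS$. Then $J_0\in\cI(X,E)$, $\|R_0-R\|<\eps$ and $kB=k\pi J_0+R_0$. For $J=-kJ_0$ we get $R-\pi J=(R-R_0)+kB$, and the conclusion follows.
\end{proof}

\section{Applications}\label{sec:app}

Our main result says that all infinite-dimensional $L_1$-preduals behave in the same way.

\begin{theorem}\label{thm:main}
For a Banach space $Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(c_0,Y)$ has the BPBp for compact operators;
\item[(ii)] the pairs $(\ell_\infty^n,Y)$, $n\in\N$, have the BPBp with a common function;
\item[(iii)] $(X,Y)$ has the BPBp for compact operators for every $L_1$-predual $X$;
\item[(iv)] $(X,Y)$ has the BPBp for compact operators for some infinite-dimensional $L_1$-predual $X$.
\end{enumerate}
These conditions hold whenever $(X,Y)$ has the BPBp for some infinite-dimensional $L_1$-predual $X$. If $\eta$ works in \textup{(ii)}, then $\eps\longmapsto\eta(\eps/2)$ works in \textup{(iii)}.
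\end{theorem}

The equivalence of (i) and (ii) is \cite[Lemma~3.2]{DGMM}, although we will not need it.

\begin{proof}
Clearly (iii) implies (i), and (i) implies (iv). The assertion about the BPBp follows from Proposition~\ref{prop:MAP}, since $L_1(\mu)$ has the metric approximation property.

(ii) implies (iii). Let $T\in\cK(X,Y)$ and $x_0\in B_X$ satisfy $\|T\|\leq1$ and $\|Tx_0\|>1-\eta(\eps/2)$. Choose $0<\delta<\eps/4$ with $\|Tx_0\|-\delta>1-\eta(\eps/2)$, and take $\cA$ and $T_0$ from Lemma~\ref{lem:families}.(a). Then $\|T_0Q_\cA x_0\|>1-\eta(\eps/2)$, so there are $S_0\in\cL(\ell_\infty^n,Y)$ and $u\in S_{\ell_\infty^n}$ with
$$
\|S_0\|=\|S_0u\|=1,\qquad\|S_0-T_0\|<\eps/2,\qquad\|u-Q_\cA x_0\|<\eps/2 .
$$
Lemma~\ref{lem:lift} applies with $r=\eps/2+\delta$ and gives $Q$ and $x_1$. The finite-rank operator $S=S_0Q$ satisfies $\|S\|=\|Sx_1\|=1$. Moreover, $\|x_1-x_0\|<\eps/2+2\delta<\eps$ and
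$$
\|S-T\|\leq\|Q-Q_\cA\|+\|S_0-T_0\|+\|T_0Q_\cA-T\|<\eps/2+2\delta<\eps .
$$

(iv) implies (ii). Let $\eta$ be a function for $(X,Y)$ and let $0<s<1/3$. Suppose that $T\in\cL(\ell_\infty^n,Y)$ and $v\in B_{\ell_\infty^n}$ satisfy
$$
\|T\|\leq1,\qquad\|Tv\|>1-\min\{s,\eta(s^2/2)\}.
$$
Choose $0<\delta<s^2/2$ with $\|Tv\|-\delta>1-\eta(s^2/2)$. As $L_1(\mu)$ is infinite-dimensional, there are disjoint families of length $n$. By Lemma~\ref{lem:families}.(b), there are such a family $\cA$ and $x_0\in B_X$ with $|x_0-v_j|<\delta$ on $A_j$ for all $j$. Then $\|TQ_\cA x_0\|>1-\eta(s^2/2)$, so we find $S\in\cK(X,Y)$ and $x_1\in S_X$ with
$$
\|S\|=\|Sx_1\|=1,\qquad\|S-TQ_\cA\|<s^2/2,\qquad|x_1-v_j|\leq s^2\ \text{ a.e.\ on }A_j .
$$

The set $M=\{j:|v_j|>1-s\}$ is not empty. Put $u_j=v_j/|v_j|$ for $j\in M$ and $u_j=v_j$ otherwise, so $\|u\|=1$ and $\|u-v\|<s$. Take a norm-one functional $\varphi$ on $\ell_\infty^n$ with $\varphi(u)=1$, and define $U:\ell_\infty^n\longrightarrow L_\infty(\mu)$ by
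$$
Uw=\begin{cases}
w_j\overline{u_j}\,x_1&\text{on }A_j,\ j\in M,\\
(1-s)w_j+\varphi(w)\bigl(x_1-(1-s)v_j\bigr)&\text{on }A_j,\ j\notin M,\\
\varphi(w)\,x_1&\text{elsewhere.}
\end{cases}
$$
For $j\in M$ we have $|x_1-u_j|\leq2s$ a.e.\ on $A_j$. For $j\notin M$ we have $|x_1-(1-s)v_j|\leq s^2+s(1-s)=s$ a.e.\ on $A_j$. It follows that
$$
\|U\|\leq1,\qquad Uu=x_1,\qquad\|Q_\cA^{**}U-\Id\|\leq2s .
$$
Since $S$ is compact, $S_0=S^{**}U$ takes values in $Y$. It satisfies $\|S_0\|=\|S_0u\|=1$ and $\|S_0-T\|<s^2/2+2s<3s$. None of the estimates depends on $n$.
\end{proof}

The same tools answer \cite[Question~3.9]{M1}, with no condition on the range.

\begin{cor}\label{cor:Ak}
If $X$ is an $L_1$-predual and $Y$ is any Banach space, the norm-attaining operators of finite rank are dense in $\cK(X,Y)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:families}.(a), it suffices to approximate operators of the form $T_0Q_\cA$. Let $T_0$ attain its norm at $u\in S_{\ell_\infty^n}$, and apply Lemma~\ref{lem:lift} with $x_0=0$ and $r=1$. Then $T_0Q$ attains its norm at $x_1$.
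\end{proof}

Theorem~\ref{thm:main} and Examples~\ref{known} give the following.

\begin{cor}\label{cor:uc}
Let $X$ be an $L_1$-predual. If $Y$ is uniformly convex, or if the scalars are complex and $Y$ is complex uniformly convex, then $(X,Y)$ has the BPBp for compact operators.
\end{cor}

Next we decide whether the conditions of Theorem~\ref{thm:main} hold for $Y=L_1(\nu)$.

\begin{theorem}\label{thm:L1}
Let $X$ be an infinite-dimensional $L_1$-predual and let $L_1(\nu)$ be infinite-dimensional. In the complex case, $(X,L_1(\nu))$ has the BPBp for compact operators. In the real case, it has neither the BPBp nor the BPBp for compact operators. In particular, the real pair $(c_0,\ell_1)$ fails the BPBp.
\end{theorem}

We work on $\Omega=\{-1,1\}^n$ with the uniform probability $\mathbb P$. Write $r_i$ for the coordinate functions, $w_F=\prod_{i\in F}r_i$ for the Walsh functions, and $\widehat h(F)=\int hw_F\,d\mathbb P$. Let $\mathcal P_d$ be the real span of the $w_F$ with $|F|\leq d$. We need a standard instance of the empirical method (see \cite{BLM}).

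\begin{lemma}\label{lem:sample}
For $0<\delta<1$ there is $C>0$ such that, for all $n,d\in\N$, there are points $\omega^1,\ldots,\omega^m\in\Omega$, not necessarily distinct, with $m\leq C(n+1)^{3d}$ and
$$
\frac1m\sum_{k=1}^m|p(\omega^k)|\leq(1+\delta)\|p\|_1\qquad(p\in\mathcal P_d).
$$
\end{lemma}

\begin{proof}
Let $D=\dim\mathcal P_d\leq(n+1)^d$ and $\gamma=\delta/4$. If $p\in\mathcal P_d$ and $\|p\|_1=1$, its Walsh coefficients are bounded by $1$, so $\|p\|_\infty\leq D$. Choose the points independently at random. By Hoeffding's inequality, the average in the statement exceeds $1+\gamma$ with probability at most $\exp(-2m\gamma^2/D^2)$. The unit sphere of $(\mathcal P_d,\|\cdot\|_1)$ has a $\gamma$-net with at most $(3/\gamma)^D$ elements. So, if $m>D^3\log(3/\gamma)/(2\gamma^2)$, some choice of points makes the average at most $1+\gamma$ on the whole net. Its supremum $\sigma$ on the sphere then satisfies $\sigma\leq1+\gamma+\gamma\sigma$, whence $\sigma\leq1+\delta$.
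\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
The complex case is contained in Corollary~\ref{cor:uc}. In the real case, by Theorem~\ref{thm:main} it suffices to disprove condition (ii) there. Fix $0<\delta<1/8$. Writing the elements of $\ell_\infty^{m+1}$ as $(t,x)$ with $x\in\ell_\infty^m$, we will find $m$ and $T\in\cL(\ell_\infty^{m+1},L_1(\nu))$ such that
\begin{enumerate}
\item[(1)] $\|T\|\leq1$ and $\|T(1,0)\|\geq1-4\delta$;
\item[(2)] $\|S-T\|\geq1-8\delta$ for every norm-one $S$ which attains its norm at a point at distance less than $1$ from $(1,0)$.
\end{enumerate}

Let $\rho=1-\delta$ and choose $d\in\N$ with $\rho^d\leq\delta$. Take the points of Lemma~\ref{lem:sample} and put
$$
G=\bigl\{\omega\in\Omega:\ |\langle\omega,\omega^k\rangle|\leq\delta n\ \text{ for }k=1,\ldots,m\bigr\}.
$$
Hoeffding's inequality gives $\mathbb P(\Omega\setminus G)\leq2m\exp(-\delta^2n/2)$. Since $m$ grows polynomially in $n$, we may fix $n$ so that $\mathbb P(\Omega\setminus G)\leq\delta^2$.

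Choose disjoint sets $B_\omega$, $\omega\in\Omega$, of finite positive $\nu$-measure. After a change of density, we may assume that $\nu(B_\omega)=2^{-n}$. We identify functions on $\Omega$ with functions which are constant on each $B_\omega$ and vanish elsewhere, and we identify $G$ with $\bigcup_{\omega\in G}B_\omega$. For $x\in\ell_\infty^m$, let
$$
c_F(x)=\frac1m\sum_{k=1}^mx_kw_F(\omega^k),\qquad Ax=\sum_{|F|\leq d,\ |F|\text{ odd}}\rho^{|F|}c_F(x)\,w_F ,
$$
and define $T(t,x)=(t\chi_\Omega+Ax)/(1+4\delta)$.

Let us prove (1). Fix $x\in B_{\ell_\infty^m}$. The functional $p\longmapsto\frac1m\sum_kx_kp(\omega^k)$ has norm at most $1+\delta$ on $(\mathcal P_d,\|\cdot\|_1)$. By the Hahn-Banach theorem, there is a function $h$ on $\Omega$ with $\|h\|_\infty\leq1+\delta$ and $\widehat h(F)=c_F(x)$ for $|F|\leq d$. The function
$$
g=\sum_{|F|\text{ odd}}\rho^{|F|}\widehat h(F)\,w_F
$$
is the convolution of the odd part of $h$ with the probability density $\prod_i(1+\rho r_i)$. So $\|g\|_\infty\leq1+\delta$. As $g$ has mean zero,
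$$
\|\chi_\Omega+g\|_1=1+2\int(1+g)^-\,d\mathbb P\leq1+2\delta .
$$
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\|Ax\|_2\leq\|h\|_2\leq2\qquad\text{and}\qquad\|g-Ax\|_2\leq\rho^d\|h\|_2\leq2\delta .
\end{equation}
Hence $\|\chi_\Omega+Ax\|_1\leq1+4\delta$. By symmetry and convexity, $\|T\|\leq1$. Also, $\|T(1,0)\|=(1+4\delta)^{-1}\geq1-4\delta$.

To prove (2), let $S$ have norm one and attain it at $(t_1,x_1)$, where $t_1>0$ and $\|x_1\|<1$. Take a measurable function $\phi$ with values $\pm1$ such that $\int\phi\,S(t_1,x_1)\,d\nu=1$. The functional $S^*\phi\in B_{\ell_1^{m+1}}$ takes the value $1$ at $(t_1,x_1)$, so it is the functional $(t,x)\longmapsto t$. Thus, for every $x\in\{-1,1\}^m$,
$$
\int\phi\,S(1,x)\,d\nu=1\geq\|S(1,x)\|_1,
$$
which forces $\phi\,S(1,x)\geq0$ a.e. Writing $g_k=S(0,e_k)$, we get $\sum_k|g_k|\leq\phi\,S(1,0)$ a.e., and so
\begin{equation}\label{eq:sum}
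\sum_{k=1}^m\|g_k\|_1\leq1 .
\end{equation}
Let $\xi^i=(r_i(\omega^k))_{k=1}^m\in B_{\ell_\infty^m}$, and consider the functional
$$
\Lambda(U)=\frac1n\sum_{i=1}^n\int_Gr_i\,U(0,\xi^i)\,d\nu\qquad\bigl(U\in\cL(\ell_\infty^{m+1},L_1(\nu))\bigr),
$$
which has norm at most one. By \eqref{eq:sum} and the definition of $G$,
$$
\Lambda(S)=\sum_{k=1}^m\sum_{\omega\in G}\frac{\langle\omega,\omega^k\rangle}{n}\int_{B_\omega}g_k\,d\nu\leq\delta .
$$
On the other hand, $\int_\Omega r_i\,A\xi^i\,d\mathbb P=\rho\,c_{\{i\}}(\xi^i)=\rho$. By \eqref{eq:parseval} and the Cauchy-Schwarz inequality, the part of this integral outside $G$ is at most $2\delta$. Therefore $\Lambda(T)\geq(1-3\delta)/(1+4\delta)\geq1-7\delta$, and $\|S-T\|\geq\Lambda(T-S)\geq1-8\delta$.
\end{proof}

The BPBp for bilinear forms on $c_0\times c_0$ implies the BPBp for the pair $(c_0,\ell_1)$. So the theorem of \cite{KLM}, which gives the former property for complex $C_0(L_1)\times C_0(L_2)$, is false for real scalars.

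We now ask whether Theorem~\ref{thm:main} extends to larger classes of operators. If $X^*=\ell_1(\Gamma)$, every weakly compact operator on $X$ is compact, by the Schur property of $X^*$. This is the only case in which the transfer holds for weakly compact operators and all range spaces.

\begin{theorem}\label{thm:weak}
There is a Banach space $Y$ such that, for every $L_1$-predual $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(X,Y)$ has the BPBp;
\item[(ii)] $(X,Y)$ has the BPBp for weakly compact operators;
\item[(iii)] $X^*$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
In particular, $(c_0,Y)$ has the BPBp, while $(C[0,1],Y)$ and $(\ell_\infty,Y)$ do not.
\end{theorem}

\begin{proof}
Let $V=\ell_2$, let $E$ be the $\ell_1$-sum of the spaces $\ell_2^n\subset\ell_2$, and let $\pi((a_n))=4\sum_na_n$. Take $Y$ from Proposition~\ref{prop:range}.

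Assume (iii). Every $A\in\cL(X,\ell_2)$ is compact, so $(X,\ell_2)$ has the BPBp by Corollary~\ref{cor:uc}. Let $P_n$ be the coordinate projections of $\ell_2$, with $P_0=0$. Given $A$, choose $0=n_0<n_1<\cdots$ with $\|A-P_{n_k}A\|\leq2^{-k}\|A\|$. Define $\widetilde A\in\cL(X,E)$ by placing $\frac14(P_{n_k}-P_{n_{k-1}})A$ in the summand $n_k$ for each $k\geq1$. Then $\pi\widetilde A=A$ and $\|\widetilde A\|\leq\frac12\|A\|$, so Proposition~\ref{prop:range}.(a) gives (i). In particular, $(c_0,Y)$ has the BPBp. By Theorem~\ref{thm:main}, $(X,Y)$ has the BPBp for compact operators, which here is (ii).

If (iii) fails, there are two disjoint sets $A_1,A_2$ of finite positive measure containing no atoms of $\mu$. Apply Lemma~\ref{lem:families}.(b) with $v=(1,0)$ and $\delta=1/4$, and normalize. We get $x_0\in S_X$ and $B\subset A_2$ of positive measure with $|x_0|\leq1/3$ on $B$. So $N=L_\infty(\mu|_B)$ is flat at $x_0$. Let $(r_n)$ be a Rademacher system for the normalized measure on $B$, and define the weakly compact operator
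$$
R:X\longrightarrow\ell_2,\qquad Rx=\Bigl(\frac1{\mu(B)}\int_Bx\,r_n\,d\mu\Bigr)_{n\in\N}.
$$
Then $(r_n)$ is a weak$^*$-null sequence in $S_N$ and $R^{**}r_n=e_n$.

Every $J\in\cL(X,E)$ is compact. Indeed, $E$ is a dual space, so $J$ extends to $X^{**}$, which is a $C(K)$ space. As $E$ does not contain $c_0$, the extension is weakly compact by Pe\l czy\'nski's theorem \cite[Theorem~VI.2.15]{DU}, and $E$ has the Schur property. Consequently, $\|(\pi J)^{**}r_n\|\to0$ and $\|(R-\pi J)^{**}|_N\|\geq1$. By Proposition~\ref{prop:range}.(b), both (i) and (ii) fail.
\end{proof}

Our last application shows that the approximation hypothesis cannot be dropped from Proposition~\ref{prop:MAP}.

\begin{theorem}\label{thm:counter}
There are a separable superreflexive space $X$ and a Banach space $Y$ such that $(X,Y)$ has the BPBp but fails the BPBp for compact operators.
\end{theorem}

As in \cite{M}, the obstruction comes from the failure of an approximation property. We need two lemmas. The first one also follows from the results of \cite{CK} on $c_0$-sums.

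\begin{lemma}\label{lem:sum}
If $W$ and $V$ are uniformly convex, then $(W\oplus_\infty W,V)$ has the BPBp.
\end{lemma}

\begin{proof}
Write $X=W\oplus_\infty W$. Let $A_n\in\cL(X,V)$ be contractions and let $x_n=(w_n,w_n')\in B_X$ satisfy $\|A_nx_n\|\to1$. It is enough to find, along a subsequence, $B_n$ and $z_n\in S_X$ with $\|B_n\|=\|B_nz_n\|=1$, $\|B_n-A_n\|\to0$ and $\|z_n-x_n\|\to0$. We may assume that $\|w_n\|$ and $\|w_n'\|$ converge.

Suppose that one of the limits is less than $1$, say the second. Then there is $c>0$ such that $\|A_nx_n\pm cA_n(0,w)\|\leq1$ for all $w\in B_W$ and all large $n$. By the uniform convexity of $V$, $\|A_n(0,\cdot)\|\to0$. Now apply Examples~\ref{known}.(b) to $A_n(\cdot,0)$ and $w_n$. Extend the resulting operators by zero on the second summand, and keep $w_n'$ as the second coordinate of $z_n$.

If both limits are $1$, let $f_n\in S_{X^*}$ be the average of norming functionals for the two coordinates of $x_n$. Choose $0<s_n\leq1$ with $s_n\to0$ such that $\|A_nx_n\|$ and $f_n(x_n)$ are at least $1-s_n^2$. Then $A_n'=A_n+s_nf_n\otimes A_nx_n$ satisfies $\|A_n'x_n\|\geq1+s_n-3s_n^2$. As $X$ is reflexive, \cite{L} gives $C_n$ with $\|C_n-A_n'\|\leq s_n^2$ attaining its norm at some $z_n\in S_X$, and we may assume that $f_n(z_n)\geq0$. Then
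$$
1+s_n-4s_n^2\leq\|C_n\|=\|C_nz_n\|\leq1+s_nf_n(z_n)+s_n^2 .
$$
So $f_n(z_n)\to1$, and $\|z_n-x_n\|\to0$ by the uniform convexity of $W$. Take $B_n=C_n/\|C_n\|$.
\end{proof}

Recall that $W$ has the \emph{compact approximation property} if its identity is a limit of compact operators, uniformly on compact sets. By a theorem of A.~Szankowski \cite{Sz} (see \cite[Theorem~1.g.4]{LT}), for $1<p<2$ the space $\ell_p$ has a closed subspace without this property.

\begin{lemma}\label{lem:CAP}
Let $W$ be a separable uniformly convex space without the compact approximation property. Then there are a uniformly convex space $V$, an operator $R_0\in\cK(W,V)$ and a functional $\psi\in\cL(W,V)^*$ such that $\psi(R_0)=1$ and $\psi(UK)=0$ for all $U\in\cL(W,V)$ and $K\in\cK(W,W)$.
\end{lemma}

\begin{proof}
As $W$ is reflexive, the dual of the projective tensor product $W^*\widehat\otimes W$ is $\cL(W,W)$. We use the Hahn-Banach theorem and Grothendieck's description of the functionals which are continuous for uniform convergence on compact sets \cite[Proposition~1.e.3]{LT}. They give $\tau\in W^*\widehat\otimes W$ with $\langle\tau,\Id\rangle=1$ and $\langle\tau,K\rangle=0$ for every compact $K$. For such $K$ we have $(\Id\otimes K)\tau=0$, because $\langle(\Id\otimes K)\tau,U\rangle=\langle\tau,UK\rangle=0$ for all $U\in\cL(W,W)$.

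The space $\cK(W,W)$ is separable, since it embeds in $C(B_W\times B_{W^*})$, where the balls carry their weak topologies. Let $(K_i)$ be dense in its unit ball. Choose finite tensors $\tau_n$ with $\|\tau-\tau_n\|<4^{-n}$. Then
\begin{equation}\label{eq:tensors}
\|\tau_{n+1}-\tau_n\|<2\cdot4^{-n},\qquad\|(\Id\otimes K_i)\tau_n\|<4^{-n}\quad(i\leq n).
\end{equation}
For each $n$, fix a finite representation of $\tau_n$, and finite representations witnessing the inequalities \eqref{eq:tensors}. Let $F_n\subset W^*$ be the span of the finitely many functionals occurring in them. Define the compact operator
$$
R_0:W\longrightarrow\Bigl(\bigoplus_nF_n^*\Bigr)_{\ell_2},\qquad R_0w=\bigl(2^{-n}w|_{F_n}\bigr)_{n\in\N},
$$
and let $V$ be the closure of its range. The spaces $F_n^*$ are quotients of $W$, so they have a common modulus of convexity. Hence $V$ is uniformly convex by Day's theorem \cite{Day}.

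From now on we regard $R_0$ as an operator into $V$, so that $R_0^*$ is injective. Each $f$ in $F=\operatorname{span}\bigcup_nF_n$ equals $R_0^*\widetilde f$ for a unique $\widetilde f\in V^*$, which depends linearly on $f$. Moreover, $\|\widetilde f\|\leq2^n\|f\|$ for $f\in F_n$. Thus we may define a linear map $\sigma\longmapsto\psi_\sigma$ from $F\otimes W$ into $\cL(W,V)^*$ by $\psi_{f\otimes w}(U)=\widetilde f(Uw)$. By the choice of $F_n$,
$$
\|\psi_{\tau_{n+1}}-\psi_{\tau_n}\|\leq2\cdot2^{-n},\qquad
|\psi_{\tau_n}(UK_i)|=|\psi_{(\Id\otimes K_i)\tau_n}(U)|\leq2^{-n}\|U\|\quad(i\leq n).
$$
So $\psi=\lim_n\psi_{\tau_n}$ exists and vanishes on every $UK_i$, hence on every $UK$. Finally, $\psi(R_0)=\lim_n\langle\tau_n,\Id\rangle=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $W$, $V$, $R_0$ and $\psi$ as in Lemma~\ref{lem:CAP}, and let $X=W\oplus_\infty W$. Let $\Gamma$ be the unit ball of $\cL(X,V)$, let $E=\ell_1(\Gamma,X)$, and put
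$$
\pi\bigl((x_A)_{A\in\Gamma}\bigr)=2\sum_{A\in\Gamma}Ax_A .
$$
Rank-one operators show that $\pi(B_E)\supset2B_V$, so Proposition~\ref{prop:range} provides a space $Y$. A non-zero $A\in\cL(X,V)$ is lifted by placing $\frac12\|A\|\Id$ in the coordinate $A/\|A\|$. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:range}.(a), the pair $(X,Y)$ has the BPBp.

The subspace $N=\{0\}\oplus W$, which we identify with $W$, is flat at $(w_0,0)$ for any $w_0\in S_W$. Let $R(w,w')=R_0w'$, which is compact. Any $J=(J_A)_{A\in\Gamma}\in\cK(X,E)$ is the norm limit of its truncations to finite subsets of $\Gamma$. Each $AJ_A|_N$ has the form $U_1K_1+U_2K_2$, with $U_1,U_2\in\cL(W,V)$ and $K_1,K_2\in\cK(W,W)$. Hence $\psi(\pi J|_N)=0$, and
$$
\|(R-\pi J)|_N\|\geq1/\|\psi\| .
$$
By Proposition~\ref{prop:range}.(b), the pair $(X,Y)$ fails the BPBp for compact operators.
\end{proof}

\end{document}
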